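\documentclass[11pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,indentfirst,cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Large canonically Ramsey sets are Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
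A finite set is canonically Ramsey if, in high enough dimension, every coloring of
Euclidean space with any number of colors contains a monochromatic or a rainbow congruent
copy of it. Sagdeev proved that Ramsey sets have this property and that the converse
fails. We prove that in each dimension the converse holds for all sufficiently large sets,
and we find the threshold up to a constant in the exponent: the largest subset of $\R^d$
that is canonically Ramsey but not Ramsey has $d^{\Theta(d^2)}$ points. At the other
extreme, we characterize the canonically Ramsey sets of $d+2$ points spanning $\R^d$.
In particular, any $d+2$ points in general position form a canonically Ramsey set.
\end{abstract}

\noindent\textbf{AI disclosure.} The proofs and the text were produced by an AI system.

\section{Introduction}\label{sec:intro}

Copies are always congruent copies. A finite set $A\subset\R^d$ is \emph{$r$-Ramsey} if,
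for some $n$, no $r$-coloring of $\R^n$ avoids monochromatic copies of $A$. It is
\emph{Ramsey} if it is $r$-Ramsey for all $r$. It is \emph{canonically Ramsey} if, for some
$n$, every coloring of $\R^n$ by an arbitrary set of colors contains a copy of $A$ that is
monochromatic or \emph{rainbow}, meaning that no color is repeated on it.

Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS} began the study
of Ramsey sets and showed that each of them lies on a sphere. P\'alv\"olgyi~\cite{Pal}
found spherical sets that are not Ramsey, and OpenAI~\cite{OpenAI} characterized the Ramsey
sets by a tensor condition, recalled in Theorem~\ref{thm:openai} below.

The canonical problem goes back to Mao, Ozeki and Wang~\cite{MOW}. The canonical property
was established for triangles, rectangles and hypercubes~\cite{CX,GST,Fang}, for
cuboids~\cite{ShawCuboids}, for simplices and their products~\cite{GSXY,ShawProducts}, and
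for regular polygons of prime order~\cite{ShawPolygons}. Sagdeev~\cite{Sag} then proved
that every Ramsey set is canonically Ramsey.

Shaw~\cite[Question~1]{ShawCuboids} had asked about the converse. Sagdeev showed that it
fails for $\{0,1,2\}$ and noted the same for $\{0,t,1\}$ with rational $t$. He left open
both the case of irrational $t$ and the characterization of canonically Ramsey sets. We
know of no other examples separating the two notions in the literature. In the negative
direction there is a simple observation, used in~\cite{ShawCuboids,Sag}:
\begin{equation}\label{eq:trivial}
 \text{\it a canonically Ramsey set of $k$ points is $(k-1)$-Ramsey,}
\end{equation}
because $k-1$ colors cannot produce a rainbow copy.

Our main result says that the converse of Sagdeev's theorem is true for large sets, and
determines how large they have to be.

\begin{Theorem}\label{thm:main}
Let $d\ge1$ and $h=(d+1)^2$.
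\begin{itemize}
\item[\upshape(a)] A finite set of more than $(2h)^h$ points in $\R^d$ is canonically Ramsey
if and only if it is Ramsey.
\item[\upshape(b)] If $d$ is large enough, then some set of at least $d^{\,d^2/101}$ points
in $\R^d$ is canonically Ramsey but not Ramsey.
\end{itemize}
\end{Theorem}

Since $(2h)^h=d^{(2+o(1))d^2}$, the threshold is $d^{\Theta(d^2)}$. Above it, the tensor
condition characterizes canonically Ramsey sets. The proof also determines how many colors
the classical problem can require.

\begin{Corollary}\label{cor:colors}
A finite subset of $\R^d$ is Ramsey if and only if it is $(2h)^h$-Ramsey. For large $d$,
some finite subset of $\R^d$ is $r$-Ramsey for all $r<d^{\,d^2/101}$ without being Ramsey.
\end{Corollary}

The sets in Theorem~\ref{thm:main}(b) are spherical. They have to be, as the threshold for
other sets is much lower.

\begin{Theorem}\label{thm:nonspherical}
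A canonically Ramsey set of more than $(2d+4)^{d+2}$ points in $\R^d$ is spherical. For
large $d$, some non-spherical set of at least $d^{\,d/101}$ points in $\R^d$ is canonically
Ramsey.
\end{Theorem}

Simplices are Ramsey, so the smallest interesting sets have exactly one affine dependence.
For these, \eqref{eq:trivial} is the only obstruction, and in general position it never
applies.

\begin{Theorem}\label{thm:small}
A set of $d+2$ points that affinely spans $\R^d$ is canonically Ramsey if and only if it is
$(d+1)$-Ramsey. It has both properties if no $d+1$ of its points lie on a hyperplane, and
also whenever $d=2$.
\end{Theorem}

Thus any three points, and any four points not on a line, form a canonically Ramsey set.
This covers $\{0,t,1\}$ for all $t$. It cannot be extended to all sets of four points, as
$\{0,1,2,3\}$ is not $3$-Ramsey~\cite{EGMRSS}.

\vspace{2.5mm}
\noindent\textbf{Remark.} We do not characterize the canonically Ramsey subsets of $\R^d$
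whose size lies between $d+3$ and the threshold. We do not even know for which $k$ almost
every set of $k$ points in $\R^d$ is canonically Ramsey. By
Theorems~\ref{thm:nonspherical} and~\ref{thm:small}, the largest such $k$ is between $d+2$
and $d^{O(d)}$.
\vspace{2.5mm}

We write $[n]=\{1,\ldots,n\}$ and $\T=\R/\Z$. Logarithms are natural. Recall that every
abelian group has an \emph{invariant mean}, that is, a translation-invariant positive
linear functional on its bounded functions that sends $1$ to $1$.

\vspace{2.5mm}
\noindent\textbf{Outline of the proofs.}
In Section~\ref{sec:labels} we attach to each point a label, a tensor version of its squared
norm. Section~\ref{sec:helly} shows that a subset of $\R^d$ is Ramsey as soon as its subsets
of at most $(d+1)^2$ points are, which gives the upper bounds. Sections~\ref{sec:shell}
and~\ref{sec:transfer} adapt the methods of~\cite{OpenAI} and~\cite{Sag} to show that only
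colorings of labels matter. In Section~\ref{sec:equation} we pass from labels to an equation
$\sum\lambda_jx_j=1$, and from there to a compact connected group. Kneser's theorem then
gives Theorem~\ref{thm:small} in Section~\ref{sec:kneser}. In Section~\ref{sec:density} we
prove that an equation with $n$ algebraically independent coefficients has a solution in
every set of density $n^{-n/50}$. Finally, Section~\ref{sec:examples} finds such an equation,
with $n$ about $d^2/2$, in a generic set on a sphere, and this yields the lower bounds.

\section{Labels and profiles}\label{sec:labels}

Let $R$ be the commutative ring $\R\otimes_\Q\R$, let $\pi:R\to\R$ be multiplication, and
let $I$ be the maximal ideal $\ker\pi$. As in~\cite{Sag}, put $z^{[2]}=z\otimes z$. The
rational span $S$ of these squares is the space of symmetric tensors, and we call its
elements \emph{labels}. The $\Q$-linear map
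\[
 \sym:R\to S,\qquad \sym(u\otimes v)=\tfrac14\bigl((u+v)^{[2]}-(u-v)^{[2]}\bigr),
\]
fixes every label and satisfies $\pi\circ\sym=\pi$.

A \emph{form} on a finite-dimensional real vector space $E$ is a finite sum
$N(x)=\sum_ic_i\ell_i(x)^{[2]}$ with $c_i\in\Q$ and affine $\ell_i:E\to\R$. Every constant
label is a form. Let $Q_N$ be the homogeneous quadratic part of the real polynomial
$\pi\circ N$. If $Q_N$ is positive definite, we call $(E,N)$ a \emph{labeled space} and make
it Euclidean by setting $\norm x^2=Q_N(x)$. An \emph{embedding} of $(E,N)$ into $(E',N')$ is
an affine map $f$ with $N'\circ f=N$. It automatically preserves distances. A direct sum of
labeled spaces is labeled by the sum of the forms.

A \emph{gauge} on $\R^d$ is a form with $Q_N(x)=\sum x_i^2$. A \emph{profile} of a finite set
$A\subset\R^d$ is the restriction of a gauge to $A$. Profiles do not depend on the ambient
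space: a gauge can be restricted to the affine hull of $A$, and extended from it by adding
squares of normal coordinates. They form an affine $\Q$-subspace of $S^A$, which is
invariant under adding a constant.

\begin{Theorem}[{\cite[Theorem~1.1 and Proposition~2.1]{OpenAI}}]\label{thm:openai}
A finite set is Ramsey if and only if the zero function is one of its profiles.
\end{Theorem}

It is convenient to build gauges without worrying about symmetry. Let $\cM$ be the
$R$-module of all functions
\[
 F(x)=\sum_{\alpha,\beta=0}^d r_{\alpha\beta}\,(x_\alpha\otimes x_\beta)
 \qquad(x\in\R^d,\ x_0=1,\ r_{\alpha\beta}\in R).
\]
These are exactly the finite sums of functions $\ell(x)\otimes\ell'(x)$ with $\ell,\ell'$
affine. Call $F$ \emph{normalized} if $\pi F(x)-\norm x^2$ is affine. Gauges are normalized,
and $\sym F$ is a gauge whenever $F$ is normalized. A normalized function stays normalized
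if we multiply it by $u\in R$ with $\pi(u)=1$, add an element of $I\cM$, or add
$r(1\otimes\ell(x))$ with $r\in R$ and $\ell$ affine.

For later use, note that any labels $s_1,\ldots,s_m$ occur in a common labeled space. Indeed,
they are the values at the standard basis vectors of the gauge
\begin{equation}\label{eq:pad}
 \sum_{j=1}^m\Bigl(y_j^{[2]}+\sym\bigl((s_j-1^{[2]})(1\otimes y_j)\bigr)\Bigr).
\end{equation}

\section{Few points witness that a set is not Ramsey}\label{sec:helly}

The first lemma is the coloring of~\cite[Section~2]{OpenAI}, whose idea comes
from~\cite{EGMRSS}; see also Straus~\cite{Straus}. We include the proof to record the number
of colors.

\begin{Lemma}\label{lem:color}
A set $A$ of $k$ points that is not Ramsey is not $(2k)^k$-Ramsey.
\end{Lemma}

\begin{proof}
The affine space of profiles misses $0$. Hence there are $\Q$-linear maps $\phi_a:S\to\Q$
with $\sum_{a\in A}\phi_a(p(a))=1$ for every profile $p$. Adding constants to $p$ shows that
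$\sum_a\phi_a=0$. Color a label $s$ by $(\lfloor k\phi_a(s)\rfloor\bmod 2k)_{a\in A}$. If $p$
is monochromatic and $a_0\in A$, then each $\phi_a(p(a))-\phi_a(p(a_0))$ is at distance less
than $1/k$ from an even integer. This is impossible, since these $k$ numbers add up to $1$.
Now give $x\in\R^n$ the color of $\sum x_i^{[2]}$. These labels form a profile on every copy
of $A$, so no copy is monochromatic.
\end{proof}

Let $\cO$ be the localization of $R$ at $I$. The map $\pi$ extends to $\cO$, and the units of
$\cO$ are the elements that it does not send to zero. An element of $R$ vanishes in $\cO$ if
and only if it is annihilated by some $u\notin I$. Multiplying $u$ by $1\otimes\pi(u)^{-1}$,
we can always arrange that $\pi(u)=1$.

\begin{Lemma}\label{lem:helly}
Every finite non-Ramsey set $A\subset\R^d$ has a non-Ramsey subset of at most $(d+1)^2$
points.
\end{Lemma}

\begin{proof}
We first check that $\cO$ is an integral domain. Let $\mathbb A$ be the field of real
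algebraic numbers. It is algebraically closed in $\R$, so $\R$ is a regular extension of it
and $R'=\R\otimes_{\mathbb A}\R$ is a domain~\cite[Chapter~VIII, \S4]{Lang}. The kernel of
$R\to R'$ is generated by the elements $\alpha\otimes1-1\otimes\alpha$ with
$\alpha\in\mathbb A$. If $f$ is the minimal polynomial of $\alpha$ and
$f(X)-f(Y)=(X-Y)g(X,Y)$, then this element is annihilated by
$g(\alpha\otimes1,1\otimes\alpha)$, which $\pi$ sends to $f'(\alpha)\ne0$. So the kernel
vanishes in $\cO$, and $\cO$ is a localization of $R'$.

For $a\in A$ consider the vector $(a_\alpha\otimes a_\beta)_{\alpha,\beta=0}^d$, where
$a_0=1$, over the fraction field of $\cO$. Choose $A'\subset A$ with $|A'|\le(d+1)^2$ whose
vectors span all the others. Suppose that $A'$ is Ramsey, and take a gauge $N$ on $\R^d$ that
vanishes on $A'$. The value $N(a)$ is a linear function of the vector of $a$. Therefore
$N(a)=0$ in $\cO$ for every $a\in A$, and some $u\in R$ with $\pi(u)=1$ annihilates all these
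values in $R$. The gauge $\sym(uN)$ vanishes on $A$, so $A$ is Ramsey, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds]
By Lemmas~\ref{lem:color} and~\ref{lem:helly}, a non-Ramsey subset of $\R^d$ is not
$(2h)^h$-Ramsey. This is the first part of Corollary~\ref{cor:colors}. By~\eqref{eq:trivial},
such a set is not canonically Ramsey if it has more than $(2h)^h$ points. Together with
Sagdeev's theorem, this gives Theorem~\ref{thm:main}(a).

A non-spherical subset of $\R^d$ contains a non-spherical set of at most $d+2$ points: take
an affine basis and a point off its circumsphere. That set is not Ramsey, so
Lemma~\ref{lem:color} and~\eqref{eq:trivial} give the first part of
Theorem~\ref{thm:nonspherical}.
\end{proof}

\section{A monochromatic shell}\label{sec:shell}

We need a version of the sufficiency part of Theorem~\ref{thm:openai} in which the labels of
all points are preserved, including points that are not required to be monochromatic.

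\begin{Proposition}\label{prop:shell}
Let $(E,N)$ be a labeled space, let $X\subset E$ be a finite set on which $N$ vanishes, and
let $r\ge1$. There are a labeled space $E'$ and a finite family $\cF$ of embeddings $E\to E'$
such that every $r$-coloring of $E'$ is constant on $f(X)$ for some $f\in\cF$.
\end{Proposition}

The architecture of the proof is OpenAI's~\cite{OpenAI}: paths in a free group, averaging over
permutations, one endpoint prepared for every possible number of variable positions of a
Hales--Jewett line, and ultrafilters. We go through it in order to keep track of labels.
Assume that $|X|\ge2$. We quote the following input.

\begin{Lemma}[{\cite[Sections~3 and~4]{OpenAI}}]\label{lem:lists}
For every $\varepsilon>0$ there are a positive integer $M$ and affine functions
$\ell_1,\ldots,\ell_m,\ell'_1,\ldots,\ell'_m$ on $E$ such that, for each $x\in X$, the list
$(\ell'_i(x))_i$ is a permutation of $(\ell_i(x))_i$, and
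\[
 \sum_i\ell_i'^{\,[2]}-\sum_i\ell_i^{[2]}=MN,\qquad
 \sum_i\norm{\nabla\ell_i}^2<\varepsilon M .
\]
\end{Lemma}

Indeed, the lemmas `Finite lattice identity' and `Finite rational weights' of~\cite{OpenAI}
provide finitely many rational weights on affine functions. The weights cancel at each value
of each evaluation at a point of $X$, their second moment is a positive rational multiple of
the tensor defining $N$, and their negative part has the stated small gradient moment. The
two lists are the negative and the positive part, after clearing denominators.

Let $V$ be a vector space with a form $N_V$. Let $\Gamma(V)$ be the free group with a
generator $[v]$ for each nonzero $v\in V$, and put $[0]=1$. A \emph{$V$-path} is a formal
product $p=g_0\ell_1g_1\cdots\ell_mg_m$ of \emph{constants} $g_i\in\Gamma(V)$ and
\emph{letters}, which are affine maps $\ell_i:E\to V$. Its \emph{value} at $x$ and its
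\emph{cost} are
\[
 p(x)=g_0[\ell_1(x)]g_1\cdots[\ell_m(x)]g_m,\qquad \kappa(p)=\sum_iN_V\circ\ell_i .
\]
Costs are taken modulo constant functions. On $V=\R$ we use the form $z^{[2]}$, and we define
the \emph{size} of an $\R$-path to be $|p|=\sum_i\norm{\nabla\ell_i}^2$. The cost determines
the size.

\begin{Lemma}\label{lem:paths}
For every $\varepsilon>0$ there are a positive integer $M$ and $\R$-paths $p,p'$ that agree
on $X$ and satisfy $\kappa(p')-\kappa(p)=MN$ and $|p|<\varepsilon M$.
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma(\R)$, with lower central series
$\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$.

\smallskip\noindent\emph{Two prescribed values.}
Fix distinct $x,y\in X$. Consider the pairs $(g,g')$ for which there are paths $z$ of
arbitrarily small size with $z(x)=g$ and $z(y)=g'$. They form a submonoid of
$\Gamma\times\Gamma$ containing the diagonal. Take an affine $\ell$ with $\ell(x)=1$ and
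$\ell(y)=0$, and let $a\in\R$. For $j=t-1,\ldots,0$, in this order, write the letter
$a(j+\ell)/t$ followed by the constant $[aj/t]^{-1}$. The resulting path has values $[a]$ at
$x$ and $1$ at $y$, and its size is $a^2\norm{\nabla\ell}^2/t$. So the monoid contains
$([a],1)$ and, by symmetry, $(1,[a])$. Multiplying by diagonal elements gives their inverses.
Hence the monoid is all of $\Gamma\times\Gamma$.

\smallskip\noindent\emph{Changing one value.}
Fix $x\in X$. For $Y\subset X\setminus\{x\}$, let $\Delta(Y)$ consist of those
$\gamma\in\Gamma$ for which there are paths $u,v$ of equal cost and arbitrarily small size
that agree on $Y$ and satisfy $v(x)=u(x)\gamma$. This is a subgroup. For inverses, swap $u$
and $v$. For products, combine $(u,v)$ and $(u',v')$ into $(ugu',vgv')$ with $g=u'(x)^{-1}$.
Constant paths show that $\Delta(\emptyset)=\Gamma$.

Let $(u,v)$ be a pair for $\gamma\in\Delta(Y)$, let $y\ne x$, and let $g\in\Gamma$. Choose a
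small path $z$ with $z(y)=u(y)^{-1}$ and $z(x)=g\,u(x)^{-1}$. As in Mal'cev's positive laws
for nilpotent groups~\cite{Mal}, compare $uzv$ with $vzu$. They have equal costs and agree on
$Y\cup\{y\}$. Their values at $x$ are $u(x)g\gamma$ and $u(x)\gamma g$. Thus
$\gamma^{-1}g^{-1}\gamma g\in\Delta(Y\cup\{y\})$, and by induction
$\Delta(X\setminus\{x\})\supset\Gamma_{|X|}$.

\smallskip\noindent\emph{Averaging.}
Take the lists from Lemma~\ref{lem:lists}. Define positive words in $m$ variables by
$W_1=y_1\cdots y_m$ and $W_{j+1}=\prod_\sigma W_j^\sigma$, where $\sigma$ runs over the
permutations of the variables in a fixed order. In any group, the value of $W_j$ modulo the
$(j+1)$-st lower central term does not depend on the order of its arguments. Indeed, if this
holds for $j$, then the factors $W_j^\sigma$ commute modulo the next term, and permuting the
variables only permutes these factors.

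Put $p=W_{|X|}(\ell_1,\ldots,\ell_m)$ and $p'=W_{|X|}(\ell'_1,\ldots,\ell'_m)$. All variables
occur equally often in $W_{|X|}$, so the conditions on cost and size hold with a multiple of
the original $M$. Moreover, $p(x)^{-1}p'(x)\in\Gamma_{|X|}$ for each $x\in X$. To remove this
discrepancy at one point $x$, take a pair $(u,v)$ for its inverse in
$\Delta(X\setminus\{x\})$ and pass to $p\,u(x)^{-1}u$ and $p'\,u(x)^{-1}v$. The discrepancies
at the other points are merely conjugated, the difference of the costs is unchanged, and the
size grows by as little as we wish. Doing this for each $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
By the Hales--Jewett theorem~\cite{HJ}, choose $n$ so that every $r$-coloring of $X^n$ has a
monochromatic combinatorial line. Apply Lemma~\ref{lem:paths} with $\varepsilon=1/n$. The form
$N^*=\frac MnN-\kappa(p)$ has a positive definite quadratic part. Label $D=\R\oplus E$ by
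$N_D(a,z)=a^{[2]}+N^*(z)$. Regard $p,p'$ as $D$-paths, and append the letter $x\mapsto(0,x)$
to both. We obtain paths $q,q'$ that agree on $X$ and have costs $\frac MnN$ and
$\frac Mn(n+1)N$. Let $J=n\cdot n!$. For $t\in[n]$, the number $j=J(n-t)/(nt)$ is an integer
between $0$ and $J$, and the path $q_t=(q')^jq^{J-j}$ has cost $\frac{MJ}tN$. All the $q_t$
agree on $X$.

Let $\chi$ be an $r$-coloring of the semigroup $D^*$ of finite words over $D$. Choose a minimal
idempotent $e$ in the semigroup $\beta D^*$ of ultrafilters. Then $H=e(\beta D^*)e$ is a
group~\cite[Chapters~1 and~2]{HS}. Identifying elements of $D$ with one-letter words, define a
homomorphism $\varphi:\Gamma(D)\to H$ by $\varphi([a])=(eae)(e0e)^{-1}$. Color $g\in\Gamma(D)$
by the color of $\chi$ whose class belongs to $\varphi(g)$. Then color $(x_1,\ldots,x_n)\in X^n$
by the color of $q_1(x_1)\cdots q_1(x_n)$, and take a monochromatic line, with $t$ variable
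positions. Put the path $q_t$ in each variable position and the constant $q_1(x_i)$ in every
other position $i$. This gives a path $w$ of cost $MJN$ whose values on $X$ all have one color.

If $\ell_1,\ldots,\ell_m$ are the letters of $w$, then
$\varphi(w(x))=h_0\ell_1(x)h_1\cdots\ell_m(x)h_m$ for some ultrafilters $h_i$ independent of
$x$. By the definition of the product of ultrafilters, and since $X$ is finite, we can
successively choose words $u_0,\ldots,u_m$ so that $f(x)=u_0\ell_1(x)u_1\cdots\ell_m(x)u_m$ has
the color of $w(x)$ for every $x\in X$. So $\chi$ is constant on $f(X)$. By compactness, a finite
set of such maps $f$ serves all $r$-colorings of $D^*$.

Append zeros so that all these maps go into the same power of $D$. Label this power by the
form $N_1$ that sums $N_D$ over the coordinates and divides by $MJ$. Then
$N_1\circ f=N+c_f$ for some label $c_f$. By~\eqref{eq:pad}, there is a labeled space with a
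point $e_c$ of label $-c$ for each $c$ among the $c_f$. Let $E'$ be the direct sum of the two
spaces, and let $\cF$ consist of the embeddings $x\mapsto(f(x),e_{c_f})$. Given a coloring of
$E'$, give each $z\in\bigcup_ff(X)$ the color of $(z,e_{N_1(z)})$. Some $f(X)$ is
monochromatic, and $N_1=c_f$ on it, as required.
\end{proof}

\section{From colorings of space to colorings of labels}\label{sec:transfer}

For a finite subset $X$ of a labeled space, call $X_s=\{x\in X:N(x)=s\}$ a \emph{shell} of
$X$. Given an embedding $f$ into a colored space, say that $f$ \emph{isolates} $X_s$ if no
point of $f(X_s)$ shares its color with another point of $f(X)$. Say that $f$ \emph{settles}
$X_s$ if it isolates $X_s$ or makes it monochromatic.

The next proof transplants Sagdeev's argument~\cite[Sections~2, 4 and~5]{Sag} to labeled
spaces. The copies with a common point and the coloring of words by a pair are his. As he
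explains, the pair coloring and the product step have their origin in~\cite{GST}, and the final
diagonal in~\cite{GSXY}.

\begin{Lemma}\label{lem:settle}
Let $X$ be a finite subset of a labeled space $(E,N)$, and let $s\in S$. There are a labeled
space $E'$ and a finite family of embeddings $E\to E'$ such that, for every coloring of $E'$
with any number of colors, some member of the family settles $X_s$.
\end{Lemma}

\begin{proof}
Subtracting a constant from the forms, assume that $s=0$. We may also assume that $|X_0|\ge2$.

\begin{Claim}\label{cl:product}
There is a positive integer $q$ such that for every $M\ge1$ there are a labeled space
$(E_M,N_M)$, a finite family $\cG_M$ of embeddings $E\to E_M$, and a finite family $\cH_M$ of
affine maps $E^M\to E_M$, with the following properties. Each $h\in\cH_M$ satisfies
$N_M(h(z_1,\ldots,z_M))=\sum_jN(z_j)/k_j$ for some $k_j\in[q]$. For every coloring of $E_M$,
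some $g\in\cG_M$ isolates $X_0$ or some $h(X_0^M)$ is monochromatic.
\end{Claim}

First let $M=1$. Write $N(z)=\sum c_i(b_i+w_i(z))^{[2]}$ with linear $w_i$. For a large
rational $c$, the form $\widehat N(z,t)=\sum c_i(b_it+w_i(z))^{[2]}+c\,t^{[2]}$ makes
$\widehat E=E\oplus\R$ a labeled space. With $\widehat z=(z,1)$ we have
\begin{equation}\label{eq:hat}
 \widehat N(\alpha\widehat z)=\alpha^{[2]}N(z)+c\,\alpha^{[2]}\qquad(\alpha\in\R).
\end{equation}
Let $P$ be the set of pairs $p=(a,b)$ of distinct points with $a\in X$ and $b\in X_0$. For each
of them fix an affine $\ell_p$ with $\ell_p(a)=0$ and $\ell_p(b)=1$. Let $n$ be a Hales--Jewett
length for the alphabet $X_0^P$ and $|P|$ colors. Let $q$ be a multiple of $n!$ so large that
$N_0=N-\frac{cn}q\sum_p\ell_p^{[2]}$ has a positive definite quadratic part. Label
$E_1=E\oplus\widehat E^{[n]\times P}$ by $N_0(x)+\frac1q\sum_{i,p}\widehat N(y_{i,p})$.
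By~\eqref{eq:hat}, every word $\omega\in(X_0^P)^n$ gives an embedding
\[
 g_\omega(x)=\bigl(x,\ (\ell_p(x)\,\widehat{\omega_i(p)})_{i,p}\bigr).
\]
These form $\cG_1$. Given $\omega$, a pair $p=(a,b)$ and a nonempty $U\subset[n]$, let $h(z)$ be
$g_\omega(b)$ with all blocks $(i,p)$, $i\in U$, replaced by $\widehat z$. Its label is
$|U|N(z)/q$, and $|U|$ divides $q$. These maps form $\cH_1$.

Suppose that no $g_\omega$ isolates $X_0$. Color $\omega$ by a pair $p=(a,b)$ such that
$g_\omega(a)$ and $g_\omega(b)$ have the same color. Take a monochromatic line, with color
$p=(a,b)$ and variable set $U$. Let the $p$-entry of the variable letter run through $X_0$, with
the other entries fixed. Then $g_\omega(a)$ does not move, while $g_\omega(b)$ runs through
$h(X_0)$ for some $h\in\cH_1$. So $h(X_0)$ is monochromatic.

For the induction step, let $Z_M$ be the union of the sets $h(X_0^M)$, $h\in\cH_M$. All its
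points have label $0$. Apply Proposition~\ref{prop:shell} to $Z_1\subset E_1$ with $|\cH_M|$
colors to get $E'$ and $\cF$, and put $Z'=\bigcup_{f\in\cF}f(Z_1)$ and $E_{M+1}=E_M\oplus E'$.
Let $\cG_{M+1}$ consist of the embeddings $x\mapsto(g(x),z')$ with $g\in\cG_M$, $z'\in Z'$, and
$x\mapsto(z,f(g(x)))$ with $z\in Z_M$, $f\in\cF$, $g\in\cG_1$. Let $\cH_{M+1}$ consist of the
maps $h\times(f\circ h')$ with $h\in\cH_M$, $f\in\cF$, $h'\in\cH_1$.

Suppose that no member of $\cG_{M+1}$ isolates $X_0$. For each $z'\in Z'$ there is $h\in\cH_M$
such that $h(X_0^M)\times\{z'\}$ is monochromatic. For some $f\in\cF$, one $h$ works for all
$z'\in f(Z_1)$. Fix $z\in h(X_0^M)$. The case $M=1$ gives $h'\in\cH_1$ such that
$\{z\}\times f(h'(X_0))$ is monochromatic. Then so is $h(X_0^M)\times f(h'(X_0))$, and the
claim follows.

Now take $M=q^2$. For each $h\in\cH_M$, some value $k\in[q]$ occurs at least $k$ times among the
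$k_j$. Put the same variable in $k$ of those arguments of $h$, and a fixed point of $X_0$ in all
other arguments. The result is an embedding $E\to E_M$ that sends $X_0$ into $h(X_0^M)$. These
embeddings, together with $\cG_M$, form the required family.
\end{proof}

Call a coloring of $S$ \emph{bad for $A$} if no profile of $A$ is monochromatic or rainbow. Here
and below, a tuple is rainbow if the entries in any two different positions have different colors.

\begin{Proposition}\label{prop:transfer}
If $A$ is not canonically Ramsey, then $S$ has a coloring that is bad for $A$.
\end{Proposition}

\begin{proof}
First, Lemma~\ref{lem:settle} extends to all shells of $X$ at once. Suppose that a finite family
$\cF$ of embeddings $E\to E'$ always has a member that settles certain shells. Apply the lemma to
$X'=\bigcup_{f\in\cF}f(X)$ and a further label $s$, getting embeddings $E'\to E''$. Given a
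coloring of $E''$, choose $f'$ that settles $X'_s$, pull the coloring back to $E'$, and choose
$f\in\cF$ for it. Since $f(X_s)\subset X'_s$, the composition $f'\circ f$ settles $X_s$ as well.

We regard colorings of $S$ as equivalence relations. By compactness, it is enough to handle
finitely many profiles, given by gauges $N_1,\ldots,N_m$ on $\R^d$. Each $(\R^d,N_i)$ embeds into
the direct sum of all these spaces and a space~\eqref{eq:pad}, the latter being used to cancel
$\sum_{j\ne i}N_j(0)$. Let $X$ be the union of the $m$ images of $A$. Take the space and the family
just constructed for $X$. Color the space with no monochromatic or rainbow copy of $A$, and choose
$f$ that settles all shells.

Give a label $s$ of $X$ the color of $f(X_s)$ if this set is monochromatic, and a new color of its
own otherwise. Each of the $m$ copies of $A$ has two points of the same color. Their shells are not
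isolated, so they are monochromatic. Hence the corresponding profile is not rainbow, and it uses a
color that is not new. If it were monochromatic, then all its shells would have this color, and the
copy would be monochromatic too.
\end{proof}

\section{Passing to a linear equation}\label{sec:equation}

Let $K$ be a countable field of characteristic zero, and consider an equation
\begin{equation}\label{eq:lin}
 \lambda_1x_1+\cdots+\lambda_kx_k=1,\qquad\text{where }\lambda_j\in K\text{ and }\sum_j\lambda_j=0.
\end{equation}
We say that $A=\{a_1,\ldots,a_k\}$ \emph{carries} this equation if for every finite $T\subset K$ there
is a map $\iota:T\to S$ such that $a_j\mapsto\iota(x_j)$ is a profile for each solution $x\in T^k$.

\begin{Lemma}\label{lem:circuit}
Suppose that $a_1,\ldots,a_k$ have, up to scaling, exactly one affine dependence
$\sum\lambda_ja_j=0$, $\sum\lambda_j=0$. Then they carry~\eqref{eq:lin} over
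$K=\Q(\lambda_1,\ldots,\lambda_k)$.
\end{Lemma}

\begin{proof}
Fix a gauge $N$, and put $c=\sum_j(1\otimes\lambda_j)N(a_j)$ and $\iota(t)=\sym(c(1\otimes t))$. For a
solution $x$, the elements $v_j=c(1\otimes x_j)-N(a_j)$ satisfy $\sum_j(1\otimes\lambda_j)v_j=0$. View
$R$ as a real vector space through its second factor, and expand the $v_j$ in a basis $(r_i)$. Each
coordinate gives a vector in $\R^k$ orthogonal to $\lambda$, which is the list of values of an affine
function $\ell_i$. So $F=N+\sum_ir_i(1\otimes\ell_i)$ is normalized and $\sym F(a_j)=\iota(x_j)$.
\end{proof}

The next lemma turns density statements about equations into large canonically Ramsey sets.

\begin{Lemma}\label{lem:large}
Suppose that $A$ carries~\eqref{eq:lin}, and that for some nonempty finite $T\subset K$ every subset
of $T$ with at least $\delta|T|$ elements contains a solution. If $B$ is Ramsey and
$\binom{|A||B|}2\le1/\delta$, then $A\times B$ is canonically Ramsey.
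\end{Lemma}

\begin{proof}
Otherwise there is a coloring $\chi$ of $S$ that is bad for $A\times B$. The profiles of $A\times B$
form a coset of an abelian group, so we may average over them with an invariant mean. No profile is
rainbow. Hence for some distinct $a,b\in A\times B$, the event $\chi(p(a))=\chi(p(b))$ has mean at
least $\delta$.

Take an affine $\ell$ with $\ell(a)=0$ and $\ell(b)=1$. For $t\in T$, adding
$\sym(\iota(t)(1\otimes\ell))$ maps profiles to profiles, fixes $p(a)$ and adds $\iota(t)$ to $p(b)$.
So the event $\chi(p(a))=\chi(p(b)+\iota(t))$ also has mean at least $\delta$. Summing over $t$, we
find a profile $p$ such that at least $\delta|T|$ elements $t$ give the same color to
$p(b)+\iota(t)$. These elements contain a solution, so $A$ has a monochromatic profile. Adding a gauge
that vanishes on $B$ gives a monochromatic profile of $A\times B$, a contradiction.
\end{proof}

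To study~\eqref{eq:lin} we follow Furstenberg's proof of Roth's theorem~\cite{Fur}. For the rest of
this section let $\lambda_1,\ldots,\lambda_s$ be the nonzero coefficients, assume that $s\ge3$, and
ignore the other variables. Let $(\tau_x)_{x\in K}$ be an ergodic measure-preserving action of $(K,+)$
on a standard probability space $(\Omega,\nu)$. Call measurable sets $E_1,\ldots,E_s$ \emph{blocked}
if $\nu(\bigcap_j\tau_{x_j}^{-1}E_j)=0$ for every solution $x$.

The characters $\xi:K\to\T$ form a vector space over $K$, with $(\lambda\xi)(x)=\xi(\lambda x)$. Let
$\Xi$ be the countable subspace spanned by the eigenvalues of the action. Let $G$ be the dual of the
discrete group $\Xi$, with Haar probability measure $\mu$. It is compact and metrizable, and it is
connected because $\Xi$ is torsion-free. Nonzero elements of $K$ act on $G$ as automorphisms
preserving $\mu$. The natural map $K\to G$ has dense image, and we write $\theta$ for the image of $1$.

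By the Halmos--von Neumann theorem, the factor generated by the eigenfunctions is a rotation on a
quotient of $G$. For $E\subset\Omega$, let $f_E:G\to[0,1]$ be the lift to $G$ of the conditional
expectation of $1_E$ on this factor. It is additive in $E$, and $\int f_E\,d\mu=\nu(E)$.

\begin{Lemma}\label{lem:kronecker}
If $E_1,\ldots,E_s$ are blocked and $C_j=\{f_{E_j}>0\}$, then
$1_{\lambda_1C_1}*\cdots*1_{\lambda_sC_s}(\theta)=0$.
\end{Lemma}

\begin{proof}
Let $\Ex_x$ be an invariant mean on the coset of solutions. For real functions $|g_l|\le1$ put
$\Lambda=\Ex_x\int\prod_lg_l\circ\tau_{x_l}\,d\nu$. We claim that $\Lambda=0$ if some $g_j$ is
orthogonal to all eigenfunctions.

Choose $i\ne j$. The mean is unchanged if we add $t\lambda_i$ to $x_j$ and subtract $t\lambda_j$ from
$x_i$. Average over $t$ in a finite set $\Psi\subset K$, and use the Cauchy--Schwarz inequality to
remove the other functions. We get
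\[
 \Lambda^2\le\frac1{|\Psi|^2}\sum_{t,t'\in\Psi}\Ex_x\int u_{t,t'}\cdot(v_{t,t'}\circ\tau_{x_j-x_i})\,d\nu,
\]
where $u_{t,t'}=(g_i\circ\tau_{-t\lambda_j})(g_i\circ\tau_{-t'\lambda_j})$ and
$v_{t,t'}=(g_j\circ\tau_{t\lambda_i})(g_j\circ\tau_{t'\lambda_i})$. Since $s\ge3$, the map
$x\mapsto x_j-x_i$ sends our mean to an invariant mean on $K$. By the mean ergodic theorem, each
summand equals $\int u_{t,t'}\int v_{t,t'}$, which is at most
$|\int g_j\cdot(g_j\circ\tau_{(t-t')\lambda_i})|$. The spectral measure of $g_j$ has no atoms. By
Wiener's lemma, the average of these quantities tends to $0$ as $\Psi$ runs through a F\o lner
sequence. This proves the claim.

We may therefore replace each $1_{E_j}$ by its conditional expectation, and obtain
\[
 \Ex_x\int_G\prod_jf_{E_j}(z+x_j)\,d\mu(z)=0 .
\]
The integral is a continuous function of $x\in G^s$. The solutions in $K$ are dense in the coset
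$\{z\in G^s:\sum\lambda_jz_j=\theta\}$, so the mean is the Haar integral over this coset. As
$\sum\lambda_j=0$, the coset is invariant under diagonal translations. Hence $\prod_jf_{E_j}(z_j)=0$
almost everywhere on it, which is the assertion.
\end{proof}

\section{Sets with one affine dependence}\label{sec:kneser}

We use Kneser's theorem~\cite{Kneser} in the following form. If $U,V$ are $\sigma$-compact sets of
positive measure in a compact connected abelian group, then
$\mu(U+V)\ge\min(1,\mu(U)+\mu(V))$. If $\mu(U+V)=\mu(U)+\mu(V)<1$, then, up to null sets, $U$ and $V$
are preimages of arcs of $\T$ under one nonzero character. Such a preimage determines the character
$\xi$ up to sign, since its Fourier support contains $\xi$ and lies in $\Z\xi$.

The monochromatic half of the argument below is related to the conjecture of Fox and
Kleitman~\cite{FK} on equations with coefficients $\pm1$, which Schoen and Tacza\l a~\cite{ST} proved
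by means of sumset estimates. We keep the notation of Lemma~\ref{lem:kronecker}.

\begin{Lemma}\label{lem:kneser}
If $E_1,\ldots,E_s$ have positive measure and are blocked, then $\sum_j\nu(E_j)\le1$. In the case of
equality, there are $\xi\ne0$ and arcs $J_j\subset\T$ such that $f_{E_j}$ is almost everywhere the
indicator of $\{z:\xi(\lambda_jz)\in J_j\}$. For any such representation, the midpoints $m_j$ of the
arcs satisfy $\xi(\theta)=\frac12+\sum_jm_j$.
\end{Lemma}

\begin{proof}
Put $U_j=\lambda_jC_j$, so that $\mu(U_j)\ge\nu(E_j)$. Choose symmetric neighborhoods $O_n$ shrinking
to $0$. After passing to a subsequence, $\mu(U_j\cap(z+O_n))/\mu(O_n)\to1$ for every $j$ and almost
every $z\in U_j$, because this holds in $L^1$. Let $U'_j\subset U_j$ be a $\sigma$-compact set of such
points, with the same measure as $U_j$.

The continuous function $1_{U_1}*1_{U_2}$ is positive on $U'_1+U'_2$. Every neighborhood of a point of
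$U'_j$ meets $U_j$ in positive measure, so by induction $1_{U_1}*\cdots*1_{U_s}$ is positive on
$\sum U'_j$. By Lemma~\ref{lem:kronecker}, the set $U'_1+\cdots+U'_{s-1}$ is disjoint from
$\theta-U'_s$. Kneser's inequality now gives $\sum\mu(U_j)\le1$.

If $\sum\nu(E_j)=1$, then $\mu(U_j)=\nu(E_j)$, so each $f_{E_j}$ is an indicator. Moreover, any two of
the sets $U'_j$ attain equality in Kneser's inequality, since they could have been added first. Their
measures sum to less than $1$, as $s\ge3$. So all $U_j$ are preimages of arcs under one character. The
arcs have total length $1$, and their convolution vanishes only at $\frac12+\sum m_j$.
\end{proof}

\begin{Lemma}\label{lem:rainbow}
If $\Omega$ is partitioned into $s$ sets of positive measure, then some ordering of them is not blocked.
\end{Lemma}

\begin{proof}
Suppose that all orderings of $E_1,\ldots,E_s$ are blocked. By Lemma~\ref{lem:kneser}, each $f_{E_i}$ is
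the indicator of the preimage of an arc under some $\xi_i\ne0$. Moreover, for every permutation $\sigma$,
the character $\lambda_j^{-1}\xi_{\sigma(j)}$ does not depend on $j$ up to sign. Given distinct
$j,j',l$, put $E_1$ in position $l$, and put $E_2$ first in position $j$ and then in position $j'$. This
gives $\lambda_j^{-1}\xi_2=\pm\lambda_{j'}^{-1}\xi_2$. Thus $\lambda_j=\epsilon_j\lambda_1$ with
$\epsilon_j=\pm1$. As the coefficients sum to zero, both signs occur and $s\ge4$.

It follows that all $\xi_i$ agree up to sign. Write $f_{E_i}$ as the indicator of $\xi_1^{-1}(J_i)$.
Since $\sum f_{E_i}=1$, the arcs $J_i$ do not overlap, and their midpoints $m_i$ are distinct. With
$\xi=\lambda_1^{-1}\xi_1$, Lemma~\ref{lem:kneser} gives
$\xi(\theta)=\frac12+\sum_j\epsilon_jm_{\sigma(j)}$ for every $\sigma$. Exchanging two sets in positions
of opposite signs shows that $2(m_i-m_{i'})=0$ for all $i,i'$. This leaves room for only two midpoints,
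a contradiction.
\end{proof}

\begin{Proposition}\label{prop:equation}
Suppose that exactly $s\ge3$ coefficients of~\eqref{eq:lin} are nonzero, and that $K$ has a coloring with
no monochromatic and no rainbow solution. Then $K$ has a $(k-1)$-coloring with no monochromatic solution.
Moreover, $k>s$, and if $k=s+1$, then the nonzero coefficients agree up to sign.
\end{Proposition}

\begin{proof}
The colorings in the hypothesis, regarded as equivalence relations, form a compact translation-invariant
set. Take an invariant probability measure on it, and give each color class an independent uniform name
in $[0,1]$. An ergodic component of the resulting measure is an ergodic measure $\nu$ on
$\Omega=[0,1]^K$ under which almost every $\omega$ is a coloring with no monochromatic and no rainbow
solution.

Suppose that the law of $\omega(0)$ is not supported on $k-1$ or fewer points. Then $[0,1]$ splits into
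$k$ Borel sets of positive mass. Let $E_1,\ldots,E_k$ be the events that $\omega(0)$ lies in these sets.
Apply Lemma~\ref{lem:rainbow} to $E_1,\ldots,E_{s-1},E_s\cup\cdots\cup E_k$. It shows that some $s$
distinct sets among the $E_i$, in some order, are not blocked. By ergodicity, we can choose the remaining
$k-s$ variables one at a time so that, with positive probability, they fall into the remaining sets as
well. This gives a rainbow solution, a contradiction.

Thus almost every $\omega$ uses at most $k-1$ colors, which proves the first assertion. For one of these
colors, the event $E$ that $\omega(0)$ has this color satisfies $\nu(E)\ge1/(k-1)$. The sets
$E,\ldots,E$ are blocked, since variables with coefficient zero can be set equal to $x_1$.
Lemma~\ref{lem:kneser} gives $s\le k-1$. If $s=k-1$, it also gives $\lambda_j\xi=\pm\lambda_1\xi$ for
all $j\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
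Let $A=\{a_1,\ldots,a_k\}$ with $k=d+2$, and let $\lambda$ be its affine dependence. It has $s\ge3$
nonzero entries, as the points are distinct. Put $c=\sum\lambda_j\norm{a_j}^2$.

If $c=0$, then $A$ lies on a sphere, so some gauge $N$ takes values in $I$ on $A$. For each $j$ choose
$i\ne j$ with $\lambda_i\ne0$. The set $A\setminus\{a_i\}$ is affinely independent, so there are affine
functions $\ell,\ell'$ equal to $1$ at $a_j$ and vanishing on $A\setminus\{a_i,a_j\}$ and at $a_i$,
respectively. Put $F_j=\ell\otimes\ell'$. Then $N-\sum_jN(a_j)F_j$ is normalized and vanishes on $A$. So
$A$ is Ramsey, and it has both properties by~\cite{Sag}.

Now let $c\ne0$. One implication is~\eqref{eq:trivial}. For the other, suppose that $A$ is not canonically
Ramsey. By Proposition~\ref{prop:transfer}, Lemma~\ref{lem:circuit} and compactness, the hypothesis of
Proposition~\ref{prop:equation} holds for $K=\Q(\lambda_1,\ldots,\lambda_k)$. Let $\chi$ be the resulting
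$(k-1)$-coloring, and choose a $K$-linear map $\phi:\R\to K$ with $\phi(c)=1$. Every copy
$a'_1,\ldots,a'_k$ of $A$ satisfies $\sum\lambda_j\norm{a'_j}^2=c$. Hence the coloring
$x\mapsto\chi(\phi(\norm x^2))$ shows that $A$ is not $(k-1)$-Ramsey.

Proposition~\ref{prop:equation} also gives $k>s$, so some $d+1$ points lie on a hyperplane. If $d=2$, it
gives $s=3$ and three nonzero coefficients that agree up to sign. These cannot sum to zero.
\end{proof}

\section{Equations with independent coefficients}\label{sec:density}

The coloring in Lemma~\ref{lem:color} avoids an equation in $n$ variables with $n^{O(n)}$ colors. We show
that for generic coefficients this is best possible up to the constant in the exponent, even in the density
sense.

\begin{Proposition}\label{prop:density}
Let $n$ be sufficiently large. Suppose that all coefficients of~\eqref{eq:lin} are nonzero and that
$\lambda_1,\ldots,\lambda_n$ are algebraically independent over $\Q$. Then there is a nonempty finite
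$T\subset K$ such that every subset of $T$ with at least $n^{-n/50}|T|$ elements contains a solution.
\end{Proposition}

\begin{proof}
Suppose not. Take large solution-free subsets of the members of a F\o lner sequence, average over their
translates, and pass to a limit. We obtain an invariant measure on the compact space of solution-free
subsets of $K$, under which the event $E$ of containing $0$ has measure at least $n^{-n/50}$. Some ergodic
component has the same property. The sets $E,\ldots,E$ are blocked. By Lemma~\ref{lem:kronecker}, there is
$C\subset G$ with $\delta=\mu(C)\ge n^{-n/50}$ such that
$1_{\lambda_1C}*\cdots*1_{\lambda_kC}(\theta)=0$.

This convolution also vanishes if we use subsets $C_j\subset C$ of positive measure instead. Put
$g_j=1_{C_j}/\mu(C_j)$. The Fourier expansion of the convolution converges absolutely, and isolating the
term $\xi=0$ gives
\begin{equation}\label{eq:fourier}
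 \sum_{\xi\in\Xi\setminus\{0\}}\ \prod_{j=1}^k|\widehat g_j(\lambda_j\xi)|\ge1 .
\end{equation}
We will choose the $C_j$ so that this fails. All factors in~\eqref{eq:fourier} are at most $1$. Write
$g=1_C/\delta$.

\smallskip\noindent\emph{Two kinds of independence.}
Let $W\subset\Xi$ be a $\Q$-subspace of dimension at most $r$, and let $J\subset[n]$. We claim that
\begin{equation}\label{eq:direct}
 \text{the sum }\sum_{j\in J'}\lambda_jW\text{ is direct for some }J'\subset J\text{ with }|J'|\ge|J|-r^2 .
\end{equation}
Indeed, express a $\Q$-basis of $W$ in a $K$-basis of its $K$-span. The at most $r^2$ coordinates generate
a subfield $K_0$ of transcendence degree at most $r^2$. We can choose $J'$ of the stated size so that the
$\lambda_j$, $j\in J'$, are algebraically independent over $K_0$, and in particular linearly independent
over it. Comparing coordinates in a relation $\sum\lambda_jw_j=0$ proves the claim.

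Next, if $\Q$-subspaces $W_1,\ldots,W_m$ of $\Xi$ have a direct sum, then the $\sigma$-algebras generated by
their characters are independent. Let $g^{(i)}$ be the conditional expectation of $g$ on the $i$-th of them.
Superadditivity of relative entropy gives
\begin{equation}\label{eq:entropy}
 \sum_i\int g^{(i)}\log g^{(i)}\,d\mu\le\log\frac1\delta\le\frac n{50}\log n .
\end{equation}
By Pinsker's inequality, it follows that
\begin{equation}\label{eq:chang}
 \sum_i|\widehat g(\gamma_i)|^2\le n\log n\qquad\text{for $\Q$-linearly independent }\gamma_1,\ldots,\gamma_m\in\Xi .
\end{equation}
This is Chang's inequality~\cite{Chang}, with the entropy proof of~\cite{IMR}.

\smallskip\noindent\emph{The first half of the variables confines the frequencies.}
Put $C_j=C$ for $j\le n/2$, and let $\eta=n^{-1/10}$ and $r=\lceil n^{1/4}\rceil$. Let $W$ be the $\Q$-span
of all $\xi$ such that $|\widehat g(\lambda_j\xi)|\ge\eta$ for at least $n/4$ indices $j\le n/2$. Suppose
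that $r$ such characters $\xi$ were linearly independent. Applying~\eqref{eq:direct} to their span, and
then~\eqref{eq:chang}, we would get $r(n/4-r^2)\eta^2\le n\log n$. This is false for large $n$, so
$\dim W<r$.

If $\xi\notin W$, then at least $n/4-3$ of the factors with $3\le j\le n/2$ are smaller than $\eta$. Apply
the Cauchy--Schwarz inequality and Parseval's identity to the factors $j=1,2$. The characters outside $W$
contribute to~\eqref{eq:fourier} at most
\[
 \eta^{n/4-3}\delta^{-1}\le n^{-n/40+n/50+1}=o(1).
\]

\smallskip\noindent\emph{The second half handles the remaining frequencies.}
By~\eqref{eq:direct}, at least $2n/5$ indices $j$ with $n/2<j\le n$ give spaces $\lambda_jW$ with a direct
sum. Let $g^{(j)}$ be the conditional expectation of $g$ on the $\sigma$-algebra of $\lambda_jW$.
By~\eqref{eq:entropy}, at least $n/5$ of these indices satisfy $\int g^{(j)}\log g^{(j)}\le\frac1{10}\log n$.
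Call them \emph{good}. For good $j$ put $U_j=\{g^{(j)}>n^{1/4}\}$. Since $t\log t\ge-1$,
\[
 \int_{U_j}g=\int_{U_j}g^{(j)}\le\frac{\frac1{10}\log n+1}{\frac14\log n}\le\frac12 .
\]
Take $C_j=C\setminus U_j$ for good $j$, and $C_j=C$ for all other $j$.

For good $j$, the conditional expectation of $g_j$ on the $\sigma$-algebra of $\lambda_jW$ is at most
$b=2n^{1/4}$. Therefore $\sum_{\xi\in W}|\widehat g_j(\lambda_j\xi)|^2\le b$. Moreover, a nonzero character of
the connected group $G$ sends $\mu$ to Lebesgue measure on $\T$. So for nonzero $\xi\in W$, the character
$\lambda_j\xi$ sends $g_j\mu$ to a probability measure with density at most $b$. The first Fourier coefficient
of such a measure is largest when it is uniform on an arc of length $1/b$, which gives
$|\widehat g_j(\lambda_j\xi)|\le1-b^{-2}$ for large $b$. Apply the Cauchy--Schwarz inequality to two good
indices, and this bound to the others. The nonzero characters in $W$ contribute at most
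\[
 b\,(1-b^{-2})^{n/5-2}=o(1).
\]
Both contributions tend to zero, contradicting~\eqref{eq:fourier} for large $n$.
\end{proof}

\section{Large examples}\label{sec:examples}

An affine dependence in $\R^d$ supplies only about $d$ independent coefficients. To get about $d^2/2$ of them,
we use a quadratic dependence among points of a sphere.

Let $m\ge4$ and $k=\binom{m+2}2$. The polynomials of degree at most two, restricted to the unit sphere of $\R^m$,
form a space $\mathcal Q$ of dimension $k-1$. Let $A=\{a_1,\ldots,a_k\}$ be a set on this sphere whose $k(m-1)$
stereographic coordinates are algebraically independent over $\Q$. Evaluations at any $k-1$ of the points are
independent on $\mathcal Q$, because the relevant determinant is a nonzero rational function, with rational
coefficients, of those coordinates. So there is a unique $\lambda\in\R^k$ with $\lambda_k=1$ and
\begin{equation}\label{eq:quadratic}
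 \sum_j\lambda_jQ(a_j)=0\qquad\text{for all }Q\in\mathcal Q .
\end{equation}
All $\lambda_j$ are nonzero, and $\sum\lambda_j=0$. Part~(a) of the next lemma, and its proof by derivations,
are due to P\'alv\"olgyi~\cite[Theorem~A.12]{Pal}.

\begin{Lemma}\label{lem:sphere}
\begin{itemize}
\item[\upshape(a)] The set $A$ is not Ramsey.
\item[\upshape(b)] The numbers $\lambda_1,\ldots,\lambda_{k-2}$ are algebraically independent over $\Q$.
\item[\upshape(c)] The set $A$ carries~\eqref{eq:lin} over $K=\Q(\lambda_1,\ldots,\lambda_k)$.
\end{itemize}
\end{Lemma}

\begin{proof}
A derivation of $\R$ can be prescribed arbitrarily on an algebraically independent set. Hence, for any vectors
$v_j$ tangent to the sphere at $a_j$, there is a derivation $\partial:\R\to\R$ with $\partial a_j=v_j$ for all
$j$, where $\partial$ acts on coordinates.

(a) The tuples $(v_j)$ form a space of dimension $k(m-1)$. The requirement that $\sum_j\lambda_j\ell(a_j)v_j=0$
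for all affine $\ell$ imposes at most $m(m+1)$ linear conditions, which is less than $k(m-1)/2$. The
nondegenerate quadratic form $\sum\lambda_j\norm{v_j}^2$ cannot vanish on a subspace of more than half the
dimension. So we can meet the requirement with $\sum\lambda_j\norm{v_j}^2\ne0$.

Suppose that a gauge $\sum c_i\ell_i^{[2]}$ vanishes on $A$. Let $\ell_i^\partial$ be obtained by differentiating
the coefficients of $\ell_i$. Applying the map $u\otimes u'\mapsto\partial u\cdot\partial u'$ gives
$\sum_ic_i(\ell_i^\partial(a_j)+\nabla\ell_i\cdot v_j)^2=0$ for every $j$. Expand the squares, multiply by
$\lambda_j$ and sum over $j$. The first terms vanish by~\eqref{eq:quadratic}, and the cross terms vanish by our
requirement. What remains is $\sum\lambda_j\norm{v_j}^2=0$, a contradiction.

(b) Every linear functional on $\mathcal Q$ that kills the constants has the form
$Q\mapsto\sum_j\lambda_j\nabla Q(a_j)\cdot v_j$ for some tangent vectors $v_j$. Otherwise all the $a_j$ would be
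critical points of a nonconstant $Q\in\mathcal Q$. But the derivative of $Q$ along any infinitesimal rotation lies
in $\mathcal Q$ and would vanish on $A$, hence everywhere, making $Q$ constant.

Fix $i\le k-2$, and choose the $v_j$ to represent the functional $Q(a_{k-1})-Q(a_i)$. Applying $\partial$
to~\eqref{eq:quadratic}, for $Q$ with rational coefficients, gives
$\sum_j(\partial\lambda_j)Q(a_j)=Q(a_i)-Q(a_{k-1})$. The relation $\lambda$ is unique up to scaling and
$\partial\lambda_k=0$. So $\partial\lambda_i=1$, while $\partial\lambda_j=0$ for all other $j\le k-2$. Applying
these derivations to a polynomial relation of least degree shows that there is no such relation.

(c) Choose $F_1,\ldots,F_{k-1}\in\cM$, with $F_1=1$, such that the functions $\pi F_i$ restrict to a basis of
$\mathcal Q$. All maximal minors of the matrix $(F_i(a_j))$ are units of $\cO$. So there are $\Lambda_j\in\cO$ with
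$\Lambda_k=1$ and $\sum_j\Lambda_jF_i(a_j)=0$ for all $i$. They satisfy $\pi(\Lambda_j)=\lambda_j$ and
$\sum\Lambda_j=0$. By~(b), every nonzero rational polynomial takes a unit value at
$(\Lambda_1,\ldots,\Lambda_{k-2})$. Hence there is a ring homomorphism $\rho:K\to\cO$ with
$\rho(\lambda_j)=\Lambda_j$ for all $j$.

The gauge $N(x)=\sum x_i^{[2]}-1^{[2]}$ takes values in $I$ on $A$. Put $c=\sum_j\Lambda_jN(a_j)\in I\cO$. For a
solution $x$ of~\eqref{eq:lin}, the elements $y_j=c\rho(x_j)-N(a_j)$ lie in $I\cO$ and satisfy
$\sum\Lambda_jy_j=0$. Inverting a maximal submatrix, we find $r_i\in I\cO$ with $y_j=\sum_ir_iF_i(a_j)$ for
$j<k$. The relation $\Lambda$ extends this to $j=k$. Thus
\begin{equation}\label{eq:local}
 c\rho(x_j)=N(a_j)+\sum_ir_iF_i(a_j)\qquad\text{in $\cO$, for all }j .
\end{equation}
Given a finite $T\subset K$, only finitely many solutions lie in $T^k$. Clear the denominators of all $c\rho(t)$,
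$t\in T$, and of all the $r_i$. Then multiply by a further element outside $I$, so that the finitely many
identities~\eqref{eq:local} hold in $R$. We obtain $u\in R$, which we may scale to have $\pi(u)=1$, and a map
$\iota_0:T\to R$ with the following property. For every solution in $T^k$ there are $r'_i\in I$ such that
$\iota_0(x_j)=uN(a_j)+\sum_ir'_iF_i(a_j)$ for all $j$. The function $uN+\sum r'_iF_i$ is normalized, so
$\iota=\sym\circ\iota_0$ is as required.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $d$ be large. Take the set $A$ above with $m=d-2$, and put $n=k-2=\binom d2-2$. Let $B$ consist of
$\lfloor n^{n/100}/|A|\rfloor$ rational points of the unit circle. It is Ramsey, since the gauge
$x_1^{[2]}+x_2^{[2]}-1^{[2]}$ vanishes on it. By Lemma~\ref{lem:sphere}, Proposition~\ref{prop:density} and
Lemma~\ref{lem:large}, the set $A\times B\subset\R^d$ is canonically Ramsey. It is not Ramsey, as it contains a
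copy of $A$. Its size is at least $n^{n/100}-|A|=d^{(1/100-o(1))d^2}$. This proves Theorem~\ref{thm:main}(b), and
the second part of Corollary~\ref{cor:colors} follows by~\eqref{eq:trivial}.

For Theorem~\ref{thm:nonspherical}, put $n=d-2$. Let $A\subset\R^n$ consist of the standard basis vectors, the
origin, and a point $(t_1,\ldots,t_n)$ with algebraically independent coordinates. Its affine dependence has
coefficients $t_1,\ldots,t_n,1-\sum t_i,-1$. The set is not spherical, because $\sum t_i\ne\sum t_i^2$. Define $B$
as before, and use Lemma~\ref{lem:circuit} in place of Lemma~\ref{lem:sphere}. Then $A\times B\subset\R^d$ is
canonically Ramsey and non-spherical, and it has $d^{(1/100-o(1))d}$ points.
\end{proof}

\noindent\textbf{Remark.} Spherical examples appear long before the dimension is large. By Lemma~\ref{lem:sphere}
and Propositions~\ref{prop:transfer} and~\ref{prop:equation}, for every $m\ge4$, almost every set of
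$\binom{m+2}2$ points on the unit sphere of $\R^m$ is canonically Ramsey but not Ramsey.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{Chang} M.-C. Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002), 399--419.
\bibitem{CX} X. Cheng and Z. Xu, Euclidean Gallai--Ramsey for various configurations, \emph{Discrete Comput. Geom.} 73 (2025), 1037--1052.
\bibitem{EGMRSS} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, Euclidean Ramsey theorems I, \emph{J. Combin. Theory Ser. A} 14 (1973), 341--363.
\bibitem{Fang} Fang, Ge, Shu, Xu, Xu and Yang, Canonical Ramsey: triangles, rectangles and beyond, preprint, 2025.
\bibitem{FK} J. Fox and D. J. Kleitman, On Rado's boundedness conjecture, \emph{J. Combin. Theory Ser. A} 113 (2006), 84--100.
\bibitem{Fur} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} 31 (1977), 204--256.
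\bibitem{GSXY} G. Ge, Y. Shu, Z. Xu and W. Yu, All simplices exhibit canonical Ramsey property, arXiv:2607.11782.
\bibitem{GST} P. Geh\'er, A. Sagdeev and G. T\'oth, Canonical theorems in geometric Ramsey theory, preprint, 2024.
\bibitem{HJ} A. W. Hales and R. I. Jewett, Regularity and positional games, \emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, An entropic proof of Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014), 173--176.
\bibitem{Kneser} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} 66 (1956), 88--110.
\bibitem{Lang} S. Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.
\bibitem{Mal} A. I. Mal'cev, Nilpotent semigroups, \emph{Uchen. Zap. Ivanov. Gos. Ped. Inst.} 4 (1953), 107--111.
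\bibitem{MOW} Y. Mao, K. Ozeki and Z. Wang, Euclidean Gallai--Ramsey theory, preprint, 2022.
\bibitem{OpenAI} OpenAI, A classification of finite Euclidean Ramsey configurations, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Pal} D. P\'alv\"olgyi, A cyclic non-Ramsey heptagon, arXiv:2609.23327.
\bibitem{Sag} A. Sagdeev, Ramsey sets are canonically Ramsey, arXiv:2611.20270.
\bibitem{ST} T. Schoen and K. Tacza\l a, The degree of regularity of the equation $\sum_{i=1}^nx_i=\sum_{i=1}^ny_i+b$, \emph{Moscow J. Combin. Number Theory} 7 (2017).
\bibitem{ShawCuboids} B. R. Shaw, Cuboids are canonically Ramsey, arXiv:2603.02189.
\bibitem{ShawProducts} B. R. Shaw, Products of simplices are canonically Ramsey, arXiv:2607.15264.
\bibitem{ShawPolygons} B. R. Shaw, The regular pentagon is canonically Ramsey, arXiv:2608.19183.
\bibitem{Straus} E. G. Straus, A combinatorial theorem in group theory, \emph{Math. Comp.} 29 (1975), 303--309.
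\end{thebibliography}

\end{document}
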